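\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\fh{{\mathfrak h}}
\newcommand\bfH{{\mathbf H}}
\newcommand\al{\alpha}
\newcommand\ep{\epsilon}
\newcommand\Irr{\mathsf{Irr}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\Fc{\mathcal F_{\mathsf{cusp}}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ct{\operatorname{ct}}
\newcommand\Spec{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Singular vectors and cuspidal two-sided cells]{Singular vectors of degree one, one-$W$-type modules and cuspidal two-sided cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ciubotaru's theorem comparing the cuspidal two-sided cell of a Weyl group $W$ with a Calogero-Moser cell, and of his classification of one-$W$-type modules for the rational Cherednik algebra $\bfH_{0,c}$. Both are deduced from a single operator, which describes the degree one part of a baby Verma module. Dirac cohomology and machine computations are not needed. In type $E_8$ the proof also reaches the representation $4480_y$.
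\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main results of Ciubotaru \cite{Ci1}. They concern the rational Cherednik algebra $\bfH_{0,c}$ of a finite Weyl group $W$ and its one-$W$-type modules, that is, the irreducible $W$-representations which become $\bfH_{0,c}$-modules when the reflection representation $\fh$ and its dual act by zero.

Gordon \cite{Go} attached to every $\sigma\in\Irr(W)$ a central character $\Theta(\sigma)$ of $\bfH_{0,c}$. The fibers of $\Theta$ are the Calogero-Moser (CM) cells, and Gordon and Martino \cite{GM} conjectured that they are Lusztig's families, or two-sided cells \cite{Lu}. Ciubotaru compared the two notions for the cuspidal family $\Fc(W)$. His proof rests on the analogue of Vogan's conjecture for Dirac cohomology \cite{Ci2}. It then requires the decomposition of $\sigma\otimes\bigwedge\fh$ for the one-$W$-types $\sigma$, found with the Littlewood-Richardson rule in the classical types and by computer in the exceptional ones. Bellamy and Thiel \cite{BT} treated the classical and dihedral groups for all real parameters, using symplectic leaves. Bonnaf\'e and Thiel \cite{BoT} determined the CM cells of $F_4$ by a machine computation in the center of $\bfH_{0,c}$.

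The following is \cite[Theorem 1.1]{Ci1}, with one improvement: the lower bound in (2) is given there with $4480_y$ removed.

\begin{theorem}\label{t:main}
Let $W$ be a simple finite Weyl group which has a cuspidal two-sided cell, and let $c=1$. If $W\ne E_7$, then $\bfH_{0,1}$ has one-$W$-type modules, and they all have the same central character, denoted $\mathbf 0$.
\begin{enumerate}
\item For $W=B_n,D_n,G_2,F_4,E_6$, we have $\Fc(W)\subseteq\Theta^{-1}(\mathbf 0)$, with equality for $G_2$, $F_4$, $E_6$.
\item For $W=E_8$, we have $\Fc(W)\subseteq\Theta^{-1}(\mathbf 0)\subseteq\Fc(W)\cup\{2100_y\}$.
\item For $W=E_7$, we have $\{512_a'\}\subseteq\Theta^{-1}(\Theta(512_a'))\subseteq\{512_a',512_a\}=\Fc(W)$.
\end{enumerate}
\end{theorem}

We also reprove the classification of one-$W$-type modules for all complex parameters (Theorem \ref{t:class}). One entry of the original list, at non-real parameters in type $F_4$, has to be deleted; see Remark \ref{r:F4}.

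The method is as follows. The action of $\fh$ on the degree one part of a baby Verma module is encoded by an operator $T_\sigma$ on $\fh^*\otimes\sigma$. This operator and its eigenvalues are taken from Etingof and Stoica \cite[Lemma 3.5]{ES}, who work at $t=1$. At $t=0$, its kernel shows that $\sigma$ shares a CM cell with every constituent of $\fh\otimes\sigma$ on which the sum of the reflections acts by the same scalar as on $\sigma$. The trace of its square detects the one-$W$-types. It remains to connect the members of $\Fc(W)$ by such steps. In the classical types a step moves one box. In types $E_6$ and $E_8$ no tensor product has to be decomposed, because multiplication by the character of $\fh$ has a simple eigenvalue on the space of difference characters (Lemma \ref{l:diff}).

We quote the basic properties of baby Verma modules, Lusztig's list of cuspidal families, and standard facts about representations of Weyl groups. For the exceptional groups these facts include a few columns of the published character tables; the entries needed are written out below.

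\section{The degree one operator for rational Cherednik algebra}\label{sec:2}

\subsection{Rational Cherednik algebra at $t=0$}
Let $R$ be a simple root system spanning $\fh^*$, with Weyl group $W$, and let $c:R\to\bC$ be a $W$-invariant function, not identically zero. The algebra $\bfH_{0,c}$ of \cite{EG} is generated by $W$, $\fh$ and $\fh^*$. It is the quotient of $T(\fh\oplus\fh^*)\rtimes W$ in which $\fh$ and $\fh^*$ each generate a commutative subalgebra and, for $y\in\fh$, $x\in\fh^*$,
\begin{equation}\label{e:comm}
[y,x]=-\sum_{\al>0}c_\al\langle y,\al\rangle\langle\al^\vee,x\rangle s_\al
=-\sum_{\al>0}c_\al\langle y,x-s_\al(x)\rangle s_\al .
\end{equation}
Put $\Omega_c=\sum_{\al>0}c_\al s_\al$. For $\sigma\in\Irr(W)$, write $\chi_\sigma$ for its character and $N_c(\sigma)$ for the scalar by which $\Omega_c$ acts. If $\{x_i\}$, $\{y_i\}$ are dual bases of $\fh^*$, $\fh$, it follows from \eqref{e:comm} that the Euler element $\sum_ix_iy_i-\Omega_c$ is central. Recall that $\fh\cong\fh^*$ as $W$-representations.

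\subsection{Baby Verma modules}
We use the following facts from \cite[\S\S3--5]{Go}. The invariants of positive degree in $S(\fh)$ and $S(\fh^*)$ are central in $\bfH_{0,c}$; let $\bar\bfH_{0,c}$ be the quotient by the ideal they generate. The baby Verma module $\bar M(\sigma)$ is the universal $\bar\bfH_{0,c}$-module generated by a copy of $\sigma$ killed by $\fh$. As a graded $W$-representation it is $S(\fh^*)_W\otimes\sigma$, where $S(\fh^*)_W$ is the coinvariant algebra, so its degree one part is $\fh^*\otimes\sigma$. It has a unique simple quotient $\bar L(\sigma)$, whose central character is by definition $\Theta(\sigma)\in\Spec Z(\bfH_{0,c})$. Since $\bar M(\sigma)$ is indecomposable, all its composition factors have central character $\Theta(\sigma)$.

\subsection{The operator $T_\sigma$}
Following \cite[Lemma 3.5]{ES}, define
\begin{equation}\label{e:T}
T_\sigma=\sum_{\al>0}c_\al\,(1-s_\al)\otimes\sigma(s_\al)\in\operatorname{End}(\fh^*\otimes\sigma).
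\end{equation}
Expanding the bracket gives $T_\sigma=N_c(\sigma)-\Omega_c$, where $W$ acts diagonally. Hence
\begin{equation}\label{e:eigen}
T_\sigma\text{ acts on the $\tau$-isotypic part of $\fh^*\otimes\sigma$ by }N_c(\sigma)-N_c(\tau).
\end{equation}

\begin{proposition}\label{p:link}
Let $\sigma,\tau\in\Irr(W)$.
\begin{enumerate}
\item If $\Theta(\sigma)=\Theta(\tau)$, then $N_c(\sigma)=N_c(\tau)$.
\item If $N_c(\sigma)=N_c(\tau)$ and $\tau$ occurs in $\fh\otimes\sigma$, then $\Theta(\sigma)=\Theta(\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Euler element acts on $\bar M(\sigma)$ by $-N_c(\sigma)$, which gives the well-known assertion (1). For (2), let $v\in\fh^*\otimes\sigma\subset\bar M(\sigma)$ and $y\in\fh$. By \eqref{e:comm},
\[
y\cdot v=-(\langle y,\cdot\,\rangle\otimes1)\,T_\sigma v .
\]
So, by \eqref{e:eigen}, a copy of $\tau$ in $\fh^*\otimes\sigma$ is killed by $\fh$. This yields a nonzero map $\bar M(\tau)\to\bar M(\sigma)$, and $\bar L(\tau)$ is a composition factor of $\bar M(\sigma)$.
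\end{proof}

\section{Classification of one-$W$-type modules}\label{sec:3}

\subsection{Definition}
The notion below is that of \cite[Definition 3.2]{Ci1}, and the word ``rigid'' is borrowed from \cite{BT}.

\begin{definition}
A one-$W$-type module is an $\bfH_{0,c}$-module which is irreducible under $W$ and is killed by $\fh$ and $\fh^*$. We call $\sigma\in\Irr(W)$ rigid if it extends to such a module.
\end{definition}

The extension of a rigid $\sigma$ is a simple quotient of $\bar M(\sigma)$, so its central character is $\Theta(\sigma)$.

\subsection{Criterion}
The idea of taking the trace of a square comes from \cite{BM} and \cite[Proposition 3.6]{Ci1}, where it is applied to particular commutators. We apply it to $T_\sigma$, so that no choices or coordinates are involved. Set
\begin{equation}\label{e:Q}
Q_\sigma(c)=\tr(T_\sigma^2)=\sum_{\al,\beta>0}c_\al c_\beta\,\langle\al^\vee,\beta\rangle\langle\beta^\vee,\al\rangle\,\chi_\sigma(s_\al s_\beta).
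\end{equation}

\begin{proposition}\label{p:crit}
The following are equivalent:
\begin{enumerate}
\item $\sigma$ is rigid;
\item $T_\sigma=0$;
\item $Q_\sigma(\operatorname{Re}c)=Q_\sigma(\operatorname{Im}c)=0$.
\end{enumerate}
If they hold, then $N_c$ vanishes on $\sigma$ and on all constituents of $\fh\otimes\sigma$.
\end{proposition}

\begin{proof}
Condition (1) says that $\sigma$ kills the right-hand side of \eqref{e:comm} for all $x,y$, and this is (2). Give $\fh^*\otimes\sigma$ a tensor product of $W$-invariant inner products. For real parameters $T_\sigma$ is Hermitian, so it vanishes exactly when $\tr(T_\sigma^2)=0$. In general $T_\sigma=T'+\sqrt{-1}\,T''$, where $T'$, $T''$ are the Hermitian operators attached to $\operatorname{Re}c$, $\operatorname{Im}c$, and $T_\sigma=0$ if and only if $T'=T''=0$. This proves (2)$\Leftrightarrow$(3). Finally, $\tr T_\sigma=2N_c(\sigma)\dim\sigma$, and the last claim follows from \eqref{e:eigen}.
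\end{proof}

By \eqref{e:T}, tensoring $\sigma$ with a linear character $\eta$ has the same effect on $T_\sigma$ as replacing $c_\al$ by $\eta(s_\al)c_\al$. In particular, rigidity is preserved by tensoring with $\sgn$.

\subsection{Classification}
Representations are labelled as in \cite{Ci1}: by bipartitions $(\lambda)\times(\mu)$ in types $B_n$ and $D_n$, as in \cite{Ca2} for $G_2$, and as in \cite[Chapter 4]{Lu} for the other exceptional types. The parameters on long and short roots are $c_\ell$ and $c_s$, and we rescale $c$ to $1$ when $R$ is simply laced. Type $C_n$ gives the same algebras as type $B_n$. We write $(d^k)$ for the partition with $k$ parts equal to $d$.

\begin{theorem}\label{t:class}
The rigid representations are the following.
\begin{enumerate}
\item $\mathbf{A_{n-1}}$, $\mathbf{E_7}$: there are none.
\item $\mathbf{B_n}$: $(d^k)\times(0)$ and $(0)\times(k^d)$, where $dk=n$, $c_\ell\ne0$ and $k-d=c_s/c_\ell$.
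\item $\mathbf{D_n}$: $(d^d)\times(0)$, where $n=d^2$.
\item $\mathbf{E_6}$: $10_s$.
\item $\mathbf{E_8}$: $168_y$ and $420_y$.
\item $\mathbf{G_2}$: $\phi_{1,3}',\phi_{1,3}'',\phi_{2,2}$ if $c_s=c_\ell$, and $\phi_{1,0},\phi_{1,6},\phi_{2,1}$ if $c_s=-c_\ell$.
\item $\mathbf{F_4}$: $4_1$ for every $c$; and in addition $1_2,1_3,4_3,4_4,6_1$ if $c_s=c_\ell$; $1_1,1_4,4_2,4_5,6_2$ if $c_s=-c_\ell$; $2_1,2_2$ if $c_\ell=0$; $2_3,2_4$ if $c_s=0$.
\end{enumerate}
\end{theorem}

The next two subsections prove this.

\subsection{Classical types}
Here we follow \cite{Ci1}; see also \cite{BT}. In the usual coordinates, let $s_{ij}$, $s_{ij}'$, $t_i$ be the reflections in $\ep_i-\ep_j$, $\ep_i+\ep_j$, $\ep_i$, so that $s'_{ij}=s_{ij}t_it_j$.

In type $A_{n-1}$, the commutator $[\ep_1^\vee,\ep_2]=s_{12}$ is invertible, so nothing is rigid. (The coordinate vectors are projected to $\fh$ and $\fh^*$.)

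In type $B_n$, the relations are conjugates of
\[
[\ep_i^\vee,\ep_j]=c_\ell\,s_{ij}(1-t_it_j)\quad(i\neq j),\qquad
[\ep_n^\vee,\ep_n]=-c_\ell\sum_{j<n}s_{jn}(1+t_jt_n)-2c_st_n .
\]
If $c_\ell=0$, the second commutator is invertible. If $c_\ell\neq0$, the first ones vanish on $\sigma$ exactly when all $t_i$ act by the same operator, which is then a scalar $\pm1$. After tensoring with $\sgn$ we may assume $\sigma=(\lambda)\times(0)$. The remaining condition is that $\sum_{j<n}s_{jn}$ act on $(\lambda)$ by $-c_s/c_\ell$. The eigenvalues of this Jucys-Murphy element are the contents (column minus row) of the removable boxes of $\lambda$ \cite{OV}. These contents are distinct. So the element is scalar exactly when $\lambda$ is a rectangle $(d^k)$, and the scalar is $d-k$.

In type $D_n$ the same relations hold with $c_\ell=1$, $c_s=0$. The first ones vanish exactly when $\sigma$ factors through $S_n$, and the last one then gives $\lambda=(d^d)$.

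\subsection{Exceptional types}\label{s:exc}
Only non-orthogonal pairs of roots contribute to \eqref{e:Q}. Let $w_X$ be a Coxeter element of a rank two subsystem of type $X$, where $\widetilde A_2$ consists of short roots.

\smallskip
Type $\mathbf{G_2}$. There are $6$ ordered pairs of distinct positive roots of each length, and $12$ ordered non-orthogonal pairs of mixed lengths. Every irreducible character satisfies $2\chi_\sigma(1)+\chi_\sigma(w_{A_2})=3$ and $\chi_\sigma(w_{G_2})=\pm1$. Hence
\begin{align*}
Q_\sigma&=6(c_\ell^2+c_s^2)\bigl(2\chi_\sigma(1)+\chi_\sigma(w_{A_2})\bigr)+36\,c_\ell c_s\,\chi_\sigma(w_{G_2})\\
&=18\bigl(c_\ell+\chi_\sigma(w_{G_2})c_s\bigr)^2 .
\end{align*}
The value $\chi_\sigma(w_{G_2})=1$ is taken by $\phi_{1,0},\phi_{1,6},\phi_{2,1}$ only. This gives (6).

\smallskip
Type $\mathbf{F_4}$. There are $12$ positive roots of each length. Each is non-orthogonal to $8$ others of its own length and to $6$ of the other length. Hence
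\[
\tfrac1{48}Q_\sigma=(c_\ell^2+c_s^2)\chi_\sigma(1)+2c_\ell^2\chi_\sigma(w_{A_2})+2c_s^2\chi_\sigma(w_{\widetilde A_2})+6c_\ell c_s\chi_\sigma(w_{B_2}).
\]
The linear characters are $1_1$ (trivial), $1_2$, $1_3$ and $1_4=\sgn$. The group $W$ has two quotients $S_3$, obtained by killing the long and the short reflections. We take $2_1$ and $2_3$, respectively, to be their two-dimensional representations. Up to tensoring with linear characters, the $25$ irreducible representations \cite{Ko} are:
\[
\begin{array}{l|rrrr|l}
\sigma&1&w_{A_2}&w_{\widetilde A_2}&w_{B_2}&Q_\sigma/48\\\hline
1_1&1&1&1&1&3(c_\ell+c_s)^2\\
4_2=\fh&4&1&1&2&6(c_\ell+c_s)^2\\
6_2=\bigwedge^2\fh&6&0&0&2&6(c_\ell+c_s)^2\\
2_1&2&2&-1&0&6c_\ell^2\\
2_3&2&-1&2&0&6c_s^2\\
4_1=2_1\otimes2_3&4&-2&-2&0&0\\\hline
9_1=S^2\fh-1_1&9&0&0&1&9c_\ell^2+6c_\ell c_s+9c_s^2\\
2_1\otimes\fh&8&2&-1&0&12c_\ell^2+6c_s^2\\
2_3\otimes\fh&8&-1&2&0&6c_\ell^2+12c_s^2\\
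12_1=2_1\otimes6_2&12&0&0&0&12(c_\ell^2+c_s^2)\\
16_1=4_1\otimes\fh&16&-2&-2&0&12(c_\ell^2+c_s^2)
\end{array}
\]
The last five forms are positive definite, so these representations and their twists are never rigid. Tensoring with $\sgn$ turns $1_1,4_2,2_1,2_3$ into $1_4,4_5,2_2,2_4$ and fixes $6_2$. Tensoring with $1_2$ and $1_3$ changes the sign of $c_\ell c_s$. It turns $1_1$ into $1_2,1_3$, turns $4_2$ into $4_3,4_4$, and turns $6_2$ into $6_1$. This gives (7).

\smallskip
Types $\mathbf{E_6},\mathbf{E_7},\mathbf{E_8}$. Each positive root is non-orthogonal to $4k$ others, where $k=5,8,14$ respectively, and all subsystems $A_2$ are conjugate. Thus
\begin{equation}\label{e:E}
\sigma\text{ is rigid}\iff\chi_\sigma(1)+k\,\chi_\sigma(w_{A_2})=0 .
\end{equation}
By Proposition \ref{p:crit}, we need only test the characters which vanish on a reflection. According to the character tables \cite{Fr1,Fr2,Atlas}, in $E_7$ these are $512_a$ and $512_a'$, both with value $-16$ at $w_{A_2}$. In $E_6$ and $E_8$ they are exactly the characters with $\sigma\otimes\sgn\cong\sigma$, and they are listed in Table \ref{tab}. The label of a representation shows its degree, so \eqref{e:E} leaves $10_s$, $168_y$ and $420_y$. This completes the proof of Theorem \ref{t:class}.\qed

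\begin{table}[ht]
\small
\[
\begin{array}{c|ccccc}
E_6&10_s&20_s&60_s&80_s&90_s\\\hline
\chi_\sigma(w_{A_2})&-2&2&-6&-4&0\\
|\delta_\sigma(g_0)|/\sqrt{27}&1&1&3&2&3
\end{array}
\]
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccc}
E_8&70_y&168_y&420_y&1134_y&1400_y&1680_y&2100_y&2688_y&3150_y\\\hline
\chi_\sigma(w_{A_2})&10&-12&-30&0&20&60&30&-48&-90\\
|\delta_\sigma(g_0)|/9&1&3&6&9&5&6&0&12&15\\[8pt]
E_8&4200_y&4480_y&4536_y&5670_y&448_w&1344_w&2016_w&5600_w&7168_w\\\hline
\chi_\sigma(w_{A_2})&-120&-80&0&0&28&-60&-90&-10&-128\\
|\delta_\sigma(g_0)|/9&15&4&9&9&4&12&12&20&16
\end{array}
\]
\caption{The characters of $W(E_6)$ and $W(E_8)$ which vanish on reflections. The rows $|\delta_\sigma(g_0)|$ are explained in \S\ref{s:diff}.}\label{tab}
\end{table}

\section{Difference characters and cuspidal two-sided cells}\label{sec:4}

From now on $c=1$ and $N=N_1$. We write $\sigma\sim\tau$ for $\Theta(\sigma)=\Theta(\tau)$.

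\subsection{Difference characters}\label{s:diff}
Let $W$ be of type $E_n$, $n=6$ or $8$. Put $W^+=\ker(\sgn)$ and
\[
\mathcal S=\{\sigma\in\Irr(W):\sigma\otimes\sgn\cong\sigma\}.
\]
Clearly $N$ vanishes on $\mathcal S$. By Clifford theory, each $\sigma\in\mathcal S$ restricts to $W^+$ as a sum $\sigma^+\oplus\sigma^-$ of two inequivalent irreducible representations, and is induced from either one. Its difference character, defined up to sign, is $\delta_\sigma=\chi_{\sigma^+}-\chi_{\sigma^-}$. Conjugation by a reflection interchanges $\sigma^+$ and $\sigma^-$ and fixes all other irreducible representations of $W^+$. Therefore the $\delta_\sigma$ form a basis of
\[
\mathcal D=\{f:W^+\to\bC\ :\ f(wgw^{-1})=\sgn(w)f(g)\text{ for all }w\in W,\ g\in W^+\}.
\]
The elements of $W$ which satisfy $g^2+g+1=0$ on $\fh$ form a single conjugacy class, called $3A_2$ in $E_6$ and $4A_2$ in $E_8$ \cite{Ca1}. Fix an element $g_0$ of this class. It lies in $W^+$ and has trace $-n/2$.

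\begin{lemma}\label{l:diff}
All $\sigma\in\mathcal S$ with $\delta_\sigma(g_0)\ne0$ lie in one CM cell.
\end{lemma}

\begin{proof}
Multiplication by $\chi_\fh$ is an operator on $\mathcal D$. We first show that its eigenspace $\mathcal E$ for the eigenvalue $-n/2$ has dimension at most one. Let $f\in\mathcal E$ and $f(g)\ne0$. Then $\chi_\fh(g)=-n/2$, and $g$ commutes with no reflection. Normalize the invariant form by $(\al,\al)=2$. Since $g\al\ne-\al$, we have $(g\al,\al)\ge-1$ for every root $\al$. By Schur's lemma, the average of $(g\al,\al)$ over $R$ is $2\chi_\fh(g)/n=-1$. So $(g\al,\al)=-1$ for all $\al$. In particular $\beta=\al+g\al$ is a root, and
\[
-1=(g\beta,\beta)=-1+2+(g^2\al,\al)-1 .
\]
Thus $(g^2\al,\al)=-1$, and $\al+g\al+g^2\al$ has squared length $6-6=0$. Hence $g$ is conjugate to $g_0$, and $f$ is determined by $f(g_0)$.

For a CM cell $C$, let $\mathcal D_C$ be the span of the $\delta_\sigma$ with $\sigma\in C\cap\mathcal S$, so that $\mathcal D=\bigoplus_C\mathcal D_C$. If $\delta_\tau$ appears in $\chi_\fh\delta_\sigma$, then $\tau^+$ occurs in $(\fh\otimes\sigma)|_{W^+}$. By Frobenius reciprocity $\tau$ occurs in $\fh\otimes\sigma$, and $\tau\sim\sigma$ by Proposition \ref{p:link}(2). So every $\mathcal D_C$ is stable under multiplication by $\chi_\fh$.

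Choose a polynomial $p$ equal to $1$ at $-n/2$ and to $0$ at the other values of $\chi_\fh$. If $\sigma\in C\cap\mathcal S$ and $\delta_\sigma(g_0)\ne0$, then $p(\chi_\fh)\delta_\sigma$ is a nonzero element of $\mathcal E\cap\mathcal D_C$. Since $\dim\mathcal E\le1$, this happens for at most one $C$.
\end{proof}

The group $W^+$ is $U_4(2)$ for $E_6$ and $2.O_8^+(2)$ for $E_8$. The $W$-class of $g_0$ splits into two classes of $W^+$, of size $40$ and $2240$ respectively. The numbers $\delta_\sigma(g_0)$ are the differences between these two columns in the character tables of \cite{Atlas}; their absolute values are recorded in Table \ref{tab}. As a check, they satisfy the orthogonality relation $\sum_\sigma|\delta_\sigma(g_0)|^2=|Z_W(g_0)|$, the right side being $648=27\cdot24$ and $155520=81\cdot1920$ respectively. We use only the following consequence:
\begin{equation}\label{e:nonzero}
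\delta_\sigma(g_0)\neq0\quad\text{for all }\sigma\in\mathcal S\text{ other than }2100_y .
\end{equation}

\subsection{Cuspidal two-sided cells}\label{s:cusp}
By \cite[Chapter 4 and \S8.1]{Lu}, a simple Weyl group has at most one cuspidal family, and the complete list is as follows.

In the classical types, it exists for $B_n$ with $n=d^2+d$, $d\geq1$, and for $D_n$ with $n=d^2$, $d\ge2$. Put $m=d+1$ in the first case and $m=d$ in the second. To partitions $\lambda_1\ge\dots\ge\lambda_m\ge0$ and $\mu_1\ge\dots\ge\mu_d\ge0$ attach the symbol with rows
\[
A=\{\lambda_i+m-i\}_{1\le i\le m},\qquad B=\{\mu_j+d-j\}_{1\le j\le d}.
\]
Then $\Fc(W)$ consists of the $(\lambda)\times(\mu)$ for which $\{0,1,\dots,m+d-1\}$ is the disjoint union of $A$ and $B$. In type $D_n$ this forces $\lambda\ne\mu$, so these representations are irreducible restrictions from $W(B_n)$.

In the exceptional types,
\begin{align*}
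\Fc(G_2)&=\{\phi_{1,3}',\phi_{1,3}'',\phi_{2,1},\phi_{2,2}\},\\
\Fc(F_4)&=\{1_2,1_3,4_1,4_3,4_4,6_1,6_2,9_2,9_3,12_1,16_1\},\\
\Fc(E_7)&=\{512_a',512_a\},
\end{align*}
while $\Fc(E_6)=\mathcal S$ and $\Fc(E_8)=\mathcal S\setminus\{2100_y\}$. The values of the characters on reflections therefore give
\begin{equation}\label{e:N0}
\{\sigma:N(\sigma)=0\}=
\begin{cases}
\Fc(W),&W=G_2,F_4,E_6,E_7,\\
\Fc(W)\cup\{2100_y\},&W=E_8.
\end{cases}
\end{equation}

\subsection{Cuspidal Calogero-Moser points}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first show that for $W\ne E_7$ the family $\Fc(W)$ is contained in one CM cell. Each relation $\sim$ below is an application of Proposition \ref{p:link}(2).

\smallskip
Types $\mathbf{B_n}$, $\mathbf{D_n}$. Let $\ct(\lambda)$ be the sum of the contents of the boxes of $\lambda$. The representation $(\lambda)\times(\mu)$ is induced from a subspace on which $t_i=1$ for $i\le|\lambda|$ and $t_i=-1$ otherwise. There $s_{ij}+s_{ij}'=s_{ij}(1+t_it_j)$ acts by $2s_{ij}$ if $t_i=t_j$, and by $0$ otherwise. The sum of the transpositions acts on $(\lambda)$ by $\ct(\lambda)$, so in both types
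\[
N\bigl((\lambda)\times(\mu)\bigr)=2\ct(\lambda)+2\ct(\mu)+(m-d)(|\lambda|-|\mu|).
\]
Any two symbols of the family are connected by exchanges of an entry $a\in A$ with an entry $a-1\in B$, and the inverse moves. Such an exchange removes a box of content $a-m$ from $\lambda$, giving $\lambda^-$, and adds a box of content $a-d$ to $\mu$, giving $\mu^+$. It changes $N$ by $2(m-d)-2(m-d)=0$.

Now $\fh$ is induced from the linear character of $W(B_{n-1})\times\langle t_n\rangle$ with kernel $W(B_{n-1})$. By the branching rule, the restrictions of $(\lambda)\times(\mu)$ and $(\lambda^-)\times(\mu^+)$ to this subgroup both contain $(\lambda^-)\times(\mu)$, with $t_n$ acting by $1$ and $-1$ respectively. By Frobenius reciprocity, $(\lambda^-)\times(\mu^+)$ occurs in $\fh\otimes((\lambda)\times(\mu))$, and this remains true on $W(D_n)$. Hence $(\lambda)\times(\mu)\sim(\lambda^-)\times(\mu^+)$.

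\smallskip
Type $\mathbf{G_2}$. We have $\fh\otimes\phi_{2,2}=\phi_{2,1}+\phi_{1,3}'+\phi_{1,3}''$, and $N$ vanishes on all four representations.

\smallskip
Type $\mathbf{F_4}$. We use the descriptions in \S\ref{s:exc}, together with \eqref{e:N0}. Let $\eta=1_2$ or $1_3$. Since $\fh\otimes\fh=1_1+6_2+9_1$,
\[
\fh\otimes(\eta\otimes\fh)=\eta+6_1+\eta\otimes9_1 .
\]
Here $\eta\otimes\fh$ runs over $4_3,4_4$ and $\eta\otimes9_1$ runs over $9_2,9_3$. So $1_2,1_3,4_3,4_4,9_2,9_3$ are all in the cell of $6_1$, and each of $4_3,4_4$ occurs once in $\fh\otimes6_1$.

As $6_1$ is rigid, every constituent of $\fh\otimes6_1$ has $N=0$. The central element $-1\in W$ acts on each of them by $-1$, and the only such representations are $4_3,4_4,16_1$. Counting dimensions, $16_1\subset\fh\otimes6_1$. Tensoring with $1_2$ gives $16_1\subset\fh\otimes6_2$. Tensoring this with $2_1$, and using $2_1\subset2_1\otimes2_1$, gives $16_1\subset2_1\otimes16_1\subset\fh\otimes12_1$. Finally $16_1=\fh\otimes4_1$. Thus $6_1\sim16_1\sim6_2\sim12_1\sim4_1$.

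\smallskip
Types $\mathbf{E_6}$, $\mathbf{E_8}$. Apply Lemma \ref{l:diff} and \eqref{e:nonzero}.

\smallskip
By Theorem \ref{t:class}, for each of these groups rigid representations exist at $c=1$, and they all belong to $\Fc(W)$. (In the classical types their symbols have $A$ equal to an initial or final segment of $\{0,\dots,m+d-1\}$.) So the one-$W$-type modules have a common central character $\mathbf 0$, and $\Fc(W)\subseteq\Theta^{-1}(\mathbf 0)$.

Conversely, $N$ is constant on CM cells by Proposition \ref{p:link}(1). By \eqref{e:N0}, this gives the equalities in (1), the upper bound in (2), and statement (3).
\end{proof}

\begin{remark}
Although it is not needed above, Proposition \ref{p:link} also shows that $\Fc(E_7)$ is a CM cell. Here $W=Sp_6(2)\times\{\pm1\}$, and $512_a$, $512_a'$ are the two extensions of the Steinberg character $\mathrm{St}$, which is supported on the eight classes of elements of odd order. Summing $\chi_\fh(g)\,\mathrm{St}(g)^2/|Z_{Sp_6(2)}(g)|$ over these classes \cite{Atlas}, the multiplicity of $512_a$ in $\fh\otimes512_a'$ is
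\[
7\cdot\tfrac{512}{2835}+4\cdot\tfrac{16}{135}-2\cdot\tfrac8{81}+\tfrac4{27}+2\cdot\tfrac2{15}+0\cdot\tfrac17+\tfrac19-\tfrac1{15}=2 .
\]
In type $E_8$, our argument does not decide whether $2100_y$ lies in $\Theta^{-1}(\mathbf 0)$.
\end{remark}

\begin{remark}\label{r:F4}
The list in \cite[Theorem 3.5]{Ci1} also includes $12_1$ and $16_1$ for $F_4$ when $c_s/c_\ell=\pm\sqrt{-1}$. These ratios are the complex zeros of $Q_\sigma=576(c_\ell^2+c_s^2)$. For non-real parameters, however, an operator can have a square of trace zero without vanishing. By Proposition \ref{p:crit}, rigidity at $(c_\ell,c_s)=(1,\pm\sqrt{-1})$ would force $Q_\sigma(1,0)=0$, which is false. All other entries of the two lists agree, and Theorem \ref{t:main} is not affected.
\end{remark}

\end{document}
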